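\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dt}{\mathbb{D}_t}
\newcommand{\It}{\mathbb{I}_t}
\newcommand{\Bt}{\mathbb{B}_t}

\begin{document}

\title{\textbf{Multiple Criss-Cross Insertion and Deletion Correction without Locators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits codes that protect binary $n\times n$ arrays against $t$ insertions or deletions of rows and columns. Welter, Bitar, Wachter-Zeh, and Yaakobi proved that such codes exist with redundancy $tn+\cO(t^2\log^2 n)$ and an explicit decoder. We give a short, self-contained proof of this theorem, with redundancy below $tn+2t\log n+5$ for all $n>t\geq1$. The code is a coset of a linear code from which every array confusable with another member is removed. The decoder guesses the error positions and returns the first solution of a linear system that it finds. It runs in polynomial time for fixed $t$ and also corrects mixtures of insertions and deletions. We include direct proofs of the same authors' insertion/deletion equivalence and cardinality bound. Finally, for fixed $t$, we give a variant with a deterministic polynomial-time encoder and redundancy $tn+2t\log n+\cO(\sqrt{\log n})$.
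\end{abstract}

\section{Introduction}\label{sec:intro}

Insertions and deletions, or \emph{indels}, occur in DNA-based storage and in the synchronization of files. Their study goes back to Levenshtein~\cite{Lev}, who proved that correcting $t$ deletions in a word is the same as correcting $t$ indels. He also placed the optimal redundancy of binary codes of length $n$ between $t\log n-\cO(1)$ and $2t\log n+\cO(1)$.

Levenshtein's upper bound comes from a greedy argument that provides no efficient decoder. Efficient codes with logarithmic redundancy for every fixed $t$ came much later~\cite{BGZ,SGB}. Hashing has since given a randomized construction with leading term $(2t+1)\log n$~\cite{CL}, explicit codes with leading term $2t\log n$~\cite{Bui,GSY}, and, for $t\geq2$, codes with leading term $(2t-1)\log n$~\cite{EnGad1,EnGad2}.

In two dimensions, a codeword is an array and an error affects an entire row or column. Erasures of this kind are corrected by rank-metric codes~\cite{Gab,Roth}. A \emph{$t$-criss-cross deletion} removes $t$ rows and columns in total, at positions unknown to the decoder. A \emph{$t$-criss-cross insertion} is the reverse operation.

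Bitar \emph{et al.}~\cite{Bitar} treated the loss of one row and one column. The redundancy for this case was improved in~\cite{CHV,SG} and determined up to a vanishing term in~\cite{LSG}. For several deletions, Hagiwara~\cite{Hag} introduced locator arrays that reveal the error positions. The main theorem of Welter \emph{et al.}~\cite{WBWY} gives an existential code with redundancy at most
\begin{equation}\label{eq:old}
tn+(8t^2+2t)\log^2 n+o(\log^2 n),
\end{equation}
together with an explicit decoder for $t$-criss-cross deletions and insertions. Its proof combines locator arrays, marker arrays, window constraints, the codes of~\cite{SGB}, and Gabidulin codes. It analyzes insertions and deletions separately. The same paper bounds the redundancy from below and proves by induction that correcting deletions is equivalent to correcting insertions. Stylianou \emph{et al.}~\cite{Sty} extended this equivalence to higher dimensions and mixed errors.

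The work closest to ours is that of Sun and Ge~\cite[Theorem~2]{SG}. For prescribed numbers of row and column deletions with sum $t$, they obtain redundancy $tn+2t\log n+\cO(1)$ by a Gilbert--Varshamov argument. Their argument extends immediately to all splits of $t$, and it remains the quickest route if only the size of a deletion-correcting code is wanted. However, it yields an unstructured code with no efficient decoder, and insertions are covered only through the equivalence of~\cite{WBWY,Sty}.

We prove the complete result of~\cite{WBWY}, including insertions and the decoder, using a different code (Theorem~\ref{thm:main}). The proof consists of one observation about common subarrays (Lemma~\ref{lem:meet}), one count (Claim~\ref{cl:count}), one linear system (Section~\ref{sec:dec}), and one union bound (Section~\ref{sec:red}). It uses no component code and never determines where the errors occurred. The count is essentially that of Sun and Ge, so the redundancy bound by itself is not new. Expurgating a random coset is a classical technique, and guessing the deletion positions before decoding erasures is the idea behind Guess \& Check codes~\cite{GC}. Our point is that these ideas together replace the entire locating structure.

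We also reprove the equivalence without induction, and the cardinality bound by direct counting. Section~\ref{sec:enc}, which is not needed for the main theorem, removes the existential choice by adapting the one-dimensional technique of Bui \emph{et al.}~\cite{Bui}. We are not aware of earlier polynomial-time decodable codes with redundancy $tn+\cO(\log n)$ for general fixed $t$.

\section{Definitions and Preliminaries}\label{sec:def}

Arrays have entries in $\F_2$, logarithms are to base $2$, and $1\leq t<n$. In asymptotic statements $t$ is fixed, and implied constants may depend on it. The redundancy of a code $\cC\subseteq\F_2^{n\times n}$ is $n^2-\log|\cC|$.

A \emph{line} of an array is a row position or a column position, so an $n\times n$ array has $2n$ lines. For a set $S$ of lines of $\X$, we write $\X\setminus S$ for the \emph{subarray} left after deleting them. The deletion and insertion balls of $\X$ are
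\begin{align*}
\Dt(\X)&\triangleq\{\X\setminus S:|S|=t\},\\
\It(\X)&\triangleq\{\Z:\X\in\Dt(\Z)\}.
\end{align*}
Both include every split of $t$ into $t_{\mathrm r}$ rows and $t_{\mathrm c}$ columns. The mixed ball $\Bt(\X)$ consists of the arrays $\Z$ for which there are sets of lines $S$ and $U$ with
\begin{equation}\label{eq:ball}
\X\setminus S=\Z\setminus U,\qquad |S|+|U|\leq t.
\end{equation}
It contains the result of any sequence of at most $t$ line insertions and deletions: let $S$ be the original lines that were lost and $U$ the inserted lines that remain.

A code is \emph{$t$-criss-cross deletion-correcting} if the balls $\Dt$ of its codewords are pairwise disjoint. Using $\It$ instead defines \emph{insertion-correcting} codes, and using $\Bt$ defines \emph{$t$-criss-cross indel codes}. In~\cite{WBWY}, the last term requires only the first two properties.

Two distinct arrays $\X,\Y\in\F_2^{n\times n}$ are \emph{neighbors} if $\Dt(\X)\cap\Dt(\Y)\neq\emptyset$.

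\section{Equivalence between Insertion and Deletion Correction}\label{sec:equiv}

The three notions above coincide~\cite{WBWY,Sty}. We show this by applying the usual passage between common subsequences and common supersequences to rows and columns simultaneously.

\begin{theorem}\label{thm:equiv}
For $\cC\subseteq\F_2^{n\times n}$, the following are equivalent: (i)~$\cC$ is $t$-criss-cross deletion-correcting; (ii)~$\cC$ is a $t$-criss-cross indel code; (iii)~$\cC$ is $t$-criss-cross insertion-correcting.
\end{theorem}

The next lemma is the only part of this section used for the main theorem.

\begin{lemma}\label{lem:meet}
If $\X,\Y\in\F_2^{n\times n}$ are distinct and $\Bt(\X)\cap\Bt(\Y)\neq\emptyset$, then $\X$ and $\Y$ are neighbors.
\end{lemma}
\begin{IEEEproof}
Let $\X\setminus S=\Z\setminus U$ and $\Y\setminus T=\Z\setminus V$, where $|S|+|U|\leq t$ and $|T|+|V|\leq t$. The lines of $\Z$ outside $U\cup V$ form a common subarray of $\X$ and $\Y$. They account for all but at most $|S|+|V|$ of the $2n$ lines of $\X$, and for all but at most $|T|+|U|$ of the $2n$ lines of $\Y$. These two bounds sum to at most $2t$, so one of them is at most $t$. The common subarray therefore has at least $2n-t$ lines. Trimming it to exactly $2n-t$ lines gives an element of $\Dt(\X)\cap\Dt(\Y)$.
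\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:meet} shows that (i) implies (ii), and (ii) implies (iii) because $\It(\X)\subseteq\Bt(\X)$. For the last implication, let $\X\setminus S=\Y\setminus T$ with $|S|=|T|=t$. We build an array in $\It(\X)\cap\It(\Y)$.

Take disjoint copies of the row positions of $\X$ and $\Y$. For every $k$, identify the $k$th row outside $S$ with the $k$th row outside $T$, and call this row shared. In each gap between shared rows, including the two ends, list first the rows of $S$ in that gap and then those of $T$, each in their original order. The resulting order extends the row orders of both arrays. Doing the same for the columns gives a grid with $2n+t$ lines.

Write $\X$ and $\Y$ into this grid, each on its own lines. A cell is written twice only if its row and column are both shared, and then the values agree since $\X\setminus S=\Y\setminus T$. Fill the remaining cells with zeros.
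\end{IEEEproof}

For pure insertions and pure deletions, both arguments can keep the numbers of affected rows and columns unchanged. Thus (i) and (iii) are also equivalent for each split $(t_{\mathrm r},t_{\mathrm c})$ separately.

\section{Upper Bound on the Cardinality}\label{sec:bound}

For comparison with the construction, we give a finite-length form of the bound in~\cite{WBWY}. As in~\cite{LSG}, a codeword with a small ball is charged to an exceptional array in that ball.

\begin{lemma}\label{lem:bound}
For $n\geq t+2$, every $t$-criss-cross deletion-correcting code $\cC$ satisfies
\[
|\cC|\leq 2^{n(n-t)}\left(\binom nt^{-1}+\binom n2 2^{-n}\right).
\]
Hence its redundancy is at least $tn+t\log n-\log(t!)-o(1)$.
\end{lemma}
\begin{IEEEproof}
Delete $t$ columns in all possible ways. Distinct codewords give disjoint subsets of $\F_2^{n\times(n-t)}$. A codeword with pairwise distinct columns gives $\binom nt$ arrays, so the first term bounds the number of such codewords. Every other codeword gives an array with two equal columns, and the second term bounds the number of such arrays.
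\end{IEEEproof}

\section{Code Construction}\label{sec:cons}

\subsection{Road Map}

Once the error positions are guessed, finding a matching array in a coset of a linear code is a linear problem. A wrong guess may also produce an array, but by Lemma~\ref{lem:meet} this is either the transmitted array or one of its neighbors. We therefore keep only those arrays that have no neighbor \emph{anywhere in the coset}. The decoder can then accept any solution, without checking its guess or testing membership in the code. The following count will show that little is lost by this restriction.

\begin{claim}\label{cl:count}
An $n\times n$ array and its neighbors number at most $4n^{2t}2^{tn}$ in total.
\end{claim}
\begin{IEEEproof}
Given $\X$, an array $\Y$ with $\X\setminus S=\Y\setminus T$ and $|S|=|T|=t$ is determined by $S$, $T$, and its at most $tn$ entries on the lines of $T$. Each of $S$ and $T$ can be chosen in at most $\binom{2n}{t}\leq 2^tn^t/t!\leq 2n^t$ ways.
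\end{IEEEproof}

\subsection{Construction}

\begin{construction}\label{cons:main}
Let $r\triangleq tn+\lceil 2t\log n\rceil+3$. For a linear map $H:\F_2^{n\times n}\to\F_2^r$ and a vector $s\in\F_2^r$, let $\cC(H,s)$ be the set of arrays $\X$ such that $H(\X)=s$ and $H(\Y)\neq s$ for every neighbor $\Y$ of $\X$.
\end{construction}

\begin{theorem}\label{thm:main}
Let $n>t\geq1$.
\begin{enumerate}
\item[(a)] Every $\cC(H,s)$ is a $t$-criss-cross indel code. Given $H$ and $s$, it can be decoded with $\cO(n^{t+3})$ operations over $\F_2$.
\item[(b)] For some $H$ and $s$, the redundancy of $\cC(H,s)$ is less than $tn+2t\log n+5$.
\end{enumerate}
\end{theorem}

The bound in (b) implies~\eqref{eq:old} and needs no divisibility condition on $n$. The choice of $(H,s)$ is existential, as is the choice of the coset in~\cite{WBWY}, and takes $\cO(n^3)$ bits to store. The next two sections prove the two parts.

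\section{Decoder}\label{sec:dec}

On receiving $\Z$, the decoder runs through all sets $S$ of lines of an $n\times n$ array and all sets $U$ of lines of $\Z$ with $|S|+|U|\leq t$. Whenever the dimensions match, it tries to solve the linear system
\begin{equation}\label{eq:system}
H(\Y)=s,\qquad \Y\setminus S=\Z\setminus U
\end{equation}
for $\Y\in\F_2^{n\times n}$. It returns the first solution found.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\X\in\cC(H,s)$ and $\Z\in\Bt(\X)$. For the pair $(S,U)$ in~\eqref{eq:ball}, the array $\X$ solves~\eqref{eq:system}, so the decoder returns some $\Y$. Whichever pair produced $\Y$, the second equation in~\eqref{eq:system} gives $\Z\in\Bt(\Y)$. By Lemma~\ref{lem:meet}, either $\Y=\X$ or $\Y$ is a neighbor of $\X$. The latter is impossible because $H(\Y)=s$.

There are $\cO(n^t)$ pairs $(S,U)$. For each of them, substituting the known entries leaves $r=\cO(n)$ equations in at most $tn$ unknowns. The substitution and Gaussian elimination take $\cO(n^3)$ operations.
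\end{IEEEproof}

\section{Redundancy}\label{sec:red}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $H$ and $s$ uniformly and independently, and fix $\X$. A neighbor $\Y$ satisfies $H(\Y)=H(\X)$ with probability $2^{-r}$, since $\Y-\X\neq0$. By Claim~\ref{cl:count} there are at most $2^{r-1}$ neighbors, so with probability at least $1/2$ none of them does. For every $H$, we have $s=H(\X)$ with probability $2^{-r}$. Thus $\X\in\cC(H,s)$ with probability at least $2^{-r-1}$, and
\[
\mathbb{E}\,|\cC(H,s)|\geq 2^{n^2-r-1}.
\]
Some pair $(H,s)$ therefore gives redundancy at most $r+1<tn+2t\log n+5$.
\end{IEEEproof}

This completes the proof of the main theorem.

\section{Explicit Encoder}\label{sec:enc}

Like the code of~\cite{WBWY}, Construction~\ref{cons:main} comes without an efficient encoder. One can be obtained at a small cost in redundancy.

\begin{theorem}\label{thm:explicit}
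For fixed $t$ and all sufficiently large $n$, there is a $t$-criss-cross indel code with redundancy at most $tn+2t\log n+\cO(\sqrt{\log n})$ that can be constructed, encoded, and decoded in deterministic polynomial time.
\end{theorem}

A Gabidulin code reduces the number of neighbors to a polynomial. A short hash, chosen for the transmitted array as in syndrome compression~\cite{SGBsyn}, then separates that array from its neighbors. We store the hash in a corner. The hash family, its protection by a short greedy code, and the use of its seed to carry message bits are taken from~\cite{Bui}. The finite fields below can be constructed in deterministic time polynomial in their degree over $\F_2$~\cite{Shoup}.

\subsection{Ingredients}

\emph{Gabidulin code~\cite{Gab,Roth}:} Let $\cG$ consist of the matrices, in a fixed basis, of the $\F_2$-linear maps $x\mapsto\sum_{k=0}^{n-t-1}c_kx^{2^k}$ on $\F_{2^n}$, where $c_k\in\F_{2^n}$. A nonzero polynomial of this form has at most $2^{n-t-1}$ roots, so its matrix has rank greater than $t$. In particular, $\dim\cG=n^2-tn$.

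An array supported on $t$ lines has rank at most $t$. Hence, given $\Z$ and a set $T$ of $t$ lines, at most one $\G\in\cG$ satisfies $\G\setminus T=\Z$, and linear algebra finds it. Running through $S$ and $T$ as in Claim~\ref{cl:count}, we see that each $\G\in\cG$ has at most $N\triangleq4n^{2t}$ neighbors in $\cG$, which can be listed in polynomial time.

\emph{Hash:} Let $\rho\triangleq\lceil\log N\rceil+2$ and $\ell\triangleq\rho+\lceil2\log n\rceil$. Read the entries of $\G$ as the coefficients of a polynomial $f_{\G}$ of degree less than $n^2$. For a seed $\sigma=(\alpha,\beta)\in\F_{2^\ell}^2$, let $h_\sigma(\G)$ be the first $\rho$ coordinates of $\beta f_{\G}(\alpha)$ in a fixed basis. Call $\sigma$ \emph{good} for $\G$ if no neighbor of $\G$ in $\cG$ has the same hash as $\G$.

For $\G'\neq\G$, fewer than $n^2$ values of $\alpha$ are roots of $f_{\G}-f_{\G'}$. For every other $\alpha$, the hashes agree for a fraction $2^{-\rho}$ of all $\beta$. Each neighbor thus excludes at most a fraction $n^22^{-\ell}+2^{-\rho}\leq1/(2N)$ of the seeds. At least $2^{2\ell-1}$ seeds are good, and since $\ell=\cO(\log n)$ they can be listed in polynomial time.

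\emph{Corner code:} Let $m>t$ be the least integer with
\[
m^2-tm-2t\log m-2\geq2\ell+\rho.
\]
Minimality gives $m=\cO(\sqrt{\log n})$ and $m^2=2\ell+\rho+\cO(m)$. By Claim~\ref{cl:count}, greedy selection yields a $t$-criss-cross deletion-correcting code $\cK\subseteq\F_2^{m\times m}$ of size $2^{2\ell+\rho}$. Label its codewords by the pairs consisting of a seed and a hash value. Since $2^{m^2}$ is polynomial in $n$, exhaustive search constructs and decodes $\cK$ in polynomial time.

\subsection{Construction}

\begin{construction}\label{cons:explicit}
Let $n\geq m+t$, and let $\cG_0$ be the subspace of $\cG$ that vanishes on the top-left $(m+t)\times(m+t)$ block. A message is a pair $(\G,u)$ with $\G\in\cG_0$ and $1\leq u\leq2^{2\ell-1}$. Let $\sigma$ be the $u$th good seed for $\G$ in lexicographic order. The codeword $\X$ is obtained by writing the word of $\cK$ labeled $(\sigma,h_\sigma(\G))$ into the top-left $m\times m$ block of $\G$, called the corner.
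\end{construction}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:explicit}]
By the above, encoding takes polynomial time. First let $\Z=\X\setminus S$, where $S$ has $t_{\mathrm r}$ rows and $t_{\mathrm c}$ columns and $t_{\mathrm r}+t_{\mathrm c}=t$. Entry $(i,j)$ of $\Z$ comes from an entry $(i',j')$ of $\X$ with
\[
i\leq i'\leq i+t_{\mathrm r},\qquad j\leq j'\leq j+t_{\mathrm c}.
\]
Therefore the top-left $(m-t_{\mathrm r})\times(m-t_{\mathrm c})$ block of $\Z$ is a subarray of the corner, and decoding $\cK$ gives $\sigma$ and $h_\sigma(\G)$.

By the same inequalities, the top-left $m\times m$ block of $\Z$ comes from positions where $\G$ vanishes, and all other entries come from outside the corner. Setting this block to zero thus produces $\G\setminus S$. List the arrays of $\cG$ whose deletion ball contains $\G\setminus S$. The list consists of $\G$ and some of its neighbors, so the hash identifies $\G$. The position of $\sigma$ among the good seeds for $\G$ gives $u$. Hence the encoder is injective and the code corrects deletions. By Theorem~\ref{thm:equiv}, it is an indel code.

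Now let $\Z\in\Bt(\X)$. By~\eqref{eq:ball}, one of the $\cO(n^{2t})$ subarrays of $\Z$ with $2n-t$ lines belongs to $\Dt(\X)$. Run the deletion decoder on each of them, discard failures, and re-encode the results. Accept a resulting codeword $\Y$ if $\Z\in\Bt(\Y)$, which is tested by trying all $(S,U)$. Since the code is an indel code, exactly $\X$ is accepted.

Finally, $\dim\cG_0\geq n^2-tn-(m+t)^2$, so the redundancy is at most
\[
tn+(m+t)^2-(2\ell-1)=tn+\rho+\cO(\sqrt{\log n}),
\]
where $\rho=2t\log n+\cO(1)$.
\end{IEEEproof}

\section{Conclusion}

We have reproved the results of~\cite{WBWY} without locating the inserted or deleted lines. An expurgated coset attains the Gilbert--Varshamov redundancy of~\cite{SG}, and a single decoder handles deletions, insertions, and their mixtures. An explicit code attains the same two leading terms.

We do not close the gap of $t\log n+\cO(1)$ between Lemma~\ref{lem:bound} and Theorem~\ref{thm:main}. Our decoders also search over all error positions, and we do not claim that they are faster than the decoder of~\cite{WBWY}. It would be useful to reach the same redundancy with a running time whose exponent does not depend on $t$.

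\begin{thebibliography}{99}

\bibitem{Lev}
V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions and reversals,'' \emph{Doklady Akademii Nauk SSSR}, vol.~163, no.~4, pp.~845--848, 1965.

\bibitem{BGZ}
J.~Brakensiek, V.~Guruswami, and S.~Zbarsky, ``Efficient low-redundancy codes for correcting multiple deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, pp.~3403--3410, 2018.

\bibitem{SGB}
J.~Sima, R.~Gabrys, and J.~Bruck, ``Optimal systematic $t$-deletion correcting codes,'' in \emph{Proc. IEEE ISIT}, 2020, pp.~769--774.

\bibitem{CL}
R.~Con and R.~Li, ``Oblivious deletion codes,'' arXiv:2506.18878, 2025.

\bibitem{Bui}
Q.~D. Bui, M.~Hagiwara, V.~K. Vu, and S.~Wang, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' arXiv:2610.15631, 2026.

\bibitem{GSY}
R.~Gabrys, S.~Singhvi, and E.~Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound,'' arXiv:2611.04023, 2026.

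\bibitem{EnGad1}
E.~En~Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.

\bibitem{EnGad2}
E.~En~Gad, ``Explicit codes correcting $t$ edits with redundancy coefficient $2t-1$,'' arXiv:2612.29627, 2026.

\bibitem{Gab}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' \emph{Problemy Peredachi Informatsii}, vol.~21, no.~1, pp.~3--16, 1985.

\bibitem{Roth}
R.~M. Roth, ``Maximum-rank array codes and their application to crisscross error correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~2, pp.~328--336, 1991.

\bibitem{Bitar}
R.~Bitar, L.~Welter, I.~Smagloy, A.~Wachter-Zeh, and E.~Yaakobi, ``Criss-cross insertion and deletion correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, 2021.

\bibitem{CHV}
Y.~M. Chee, M.~Hagiwara, and V.~K. Vu, ``Two dimensional deletion correcting codes and their applications,'' in \emph{Proc. IEEE ISIT}, 2021.

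\bibitem{SG}
Y.~Sun and G.~Ge, ``Criss-cross deletion correcting codes: Optimal constructions with efficient decoders,'' arXiv:2506.07607, 2025.

\bibitem{LSG}
Z.~Li, Y.~Sun, and G.~Ge, ``Optimal $(1,1)$-criss-cross deletion-correcting codes with linear-time encoder and decoder,'' arXiv:2611.34447, 2026.

\bibitem{Hag}
M.~Hagiwara, ``Conversion method from erasure codes to multi-deletion error-correcting codes for information in array design,'' in \emph{Proc. ISITA}, 2020.

\bibitem{WBWY}
L.~Welter, R.~Bitar, A.~Wachter-Zeh, and E.~Yaakobi, ``Multiple criss-cross insertion and deletion correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~6, 2022, arXiv:2102.02727.

\bibitem{Sty}
E.~Stylianou, L.~Welter, R.~Bitar, A.~Wachter-Zeh, and E.~Yaakobi, ``Equivalence of insertion/deletion correcting codes for $d$-dimensional arrays,'' in \emph{Proc. IEEE ISIT}, 2022, arXiv:2208.05412.

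\bibitem{GC}
S.~Kas~Hanna and S.~El~Rouayheb, ``Guess \& check codes for deletions, insertions, and synchronization,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp.~3--15, 2019.

\bibitem{SGBsyn}
J.~Sima, R.~Gabrys, and J.~Bruck, ``Syndrome compression for optimal redundancy codes,'' in \emph{Proc. IEEE ISIT}, 2020.

\bibitem{Shoup}
V.~Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Mathematics of Computation}, vol.~54, no.~189, pp.~435--447, 1990.

\end{thebibliography}

\end{document}
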